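\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\oV}{\overline V_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}

\title{The Hard Wall Probability of the 2D Harmonic Crystal for Rough Walls of Any Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that the planar discrete Gaussian free field stays at least $u$ above its typical minimum $-m_N$ on the scale-up $V_N$ of an open set $V$. If $V$ is connected and satisfies an interior corkscrew condition, we show that this probability is $\exp\{-\Capa(V_N)(u-2\sqrt{2/\pi}\log u+O(1))^2\}$ for $u\le N^{1-\varepsilon}$, and we also treat all larger $u$. This covers Lipschitz and fractal domains. The formula was known for $C^{1,1}$ domains and $u\le m_N$. With no assumption on the boundary, we find the order of the subleading term for every open $V$, and a necessary and sufficient condition for the formula for every connected $V$. A single cusp can raise the subleading term for the hard wall from $\log N\log\log N$ to $(\log N)^{2-o(1)}$.
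\end{abstract}

\section{Introduction}
\subsection{Setup and Results}

Let $W\subset\mathbb R^2$ be a bounded simply connected domain and $V$ a non-empty open set whose closure lies in $W$. Put $W_N=NW\cap\bbZ^2$ and $V_N=NV\cap\bbZ^2$. We write $|x|$ for the sup-norm and $B(x,r)=\{y\in\bbZ^2:|y-x|\le r\}$. We also use the outer approximation $\oV\supset V_N$, which consists of the lattice points at distance less than $1$ from $NV$. It is nearest-neighbor connected if $V$ is connected.

Let $Lf(x)=\frac14\sum_{y\sim x}(f(x)-f(y))$, and let $G$ be the inverse of $L$ on functions vanishing off $W_N$. The discrete Gaussian free field (DGFF) $h$ on $W_N$ is the centered Gaussian field with covariance $G$. With $g=2/\pi$, set
\[
m_r=2\sqrt g\,\big(\log r-\tfrac38\log(1+\log r)\big)\quad(r\ge1),\qquad m_r=0\quad(r<1).
\]
The minimum of $h$ is tight around $-m_N$ \cite{BZ}. The events of interest are
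\[
\Omega_A(u)=\Big\{\min_A h\ge -m_N+u\Big\},\qquad \Omega^+_{A}=\Omega_A(m_N)=\{h\ge0\text{ on }A\}.
\]
For $K\in\{V_N,\oV\}$, let $\psi_K$ be equal to $1$ on $K$, to $0$ off $W_N$, and harmonic elsewhere. The equilibrium measure $e_K$ is the restriction of $L\psi_K$ to $K$. Its mass is $2\Capa(K)$, which is of order one \cite[Lemma 1.1]{FLW}, and $\gamma_K=e_K/(2\Capa(K))$ is the harmonic measure of $K$.

Throughout, $N\ge N_0(V,W)$, and constants may depend on $V$ and $W$. In a formula $-\log\bbP=\Capa\cdot(\dots)^2$, the bracket is the non-negative root.

Fels, Louidor and Wu \cite{FLW} proved that if $V$ is simply connected with $C^2$ boundary and $u_0\le u\le e^{\sqrt{\log N}}$, then
\begin{equation}\label{e:FLW}
-\log\bbP(\Omega_{V_N}(u))=\Capa(V_N)(u-\theta_u\log u)^2,\qquad\theta_u\in[c,C].
\end{equation}
Fels, Louidor and Ma \cite[Theorem 1.3]{FLM} then showed that $\theta_u\log u=2\sqrt g\log u+O(1)$ when $V$ and $W$ have $C^{1,1}$ boundaries and $1\le u\le m_N$. We remove the smoothness assumptions and the restriction on $u$.

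Call $V$ \emph{thick} if there is $\kappa>0$ such that, for all $x\in V$ and $0<r\le1$, the set $\{y\in V:|y-x|<r\}$ contains a disc of radius $\kappa r$. Lipschitz domains, John domains and quasidiscs, such as the von Koch snowflake, are thick.

\begin{theorem}\label{t:main}
Let $V$ be connected and thick. For all $u\ge1$,
\[
-\log\bbP(\Omega_{V_N}(u))=\Capa(V_N)\big(u-m_N+m_{N/u}+O(\mathsf e_N(u))\big)^2,
\]
where $\mathsf e_N(u)=1+\log N/(\sqrt{\log N}+|\log(N/u)|)$. If $\partial V$ is a rectifiable Jordan curve, then $\mathsf e_N(u)$ can be replaced by $1$.
\end{theorem}

The error $\mathsf e_N(u)$ is bounded outside the window $N^{1-\varepsilon}\le u\le N^{1+\varepsilon}$. Expanding $m_{N/u}$, we obtain the following.

\begin{corollary}
Let $V$ be connected and thick and let $\varepsilon>0$. For $1\le u\le N^{1-\varepsilon}$,
\[
-\log\bbP(\Omega_{V_N}(u))=\Capa(V_N)\big(u-2\sqrt g\log u+O_\varepsilon(1)\big)^2 .
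\]
In particular,
\[
-\log\bbP(\Omega^+_{V_N})=\Capa(V_N)\big(4g(\log N)^2-11g\log N\log\log N\big)+O(\log N).
\]
\end{corollary}

Behind Theorem \ref{t:main} is a formula which needs no connectivity and has a bounded error for every $u$. Define
\[
\rho^K_u(x)=\min\{r\in\{1,2,\dots\}:\gamma_K(B(x,r))\ge1/u\}.
\]

\begin{theorem}\label{t:thick}
Let $V$ be thick and $K=V_N$. For all $u\ge1$,
\[
-\log\bbP(\Omega_{V_N}(u))=\Capa(V_N)\Big(u-m_N+\sum_x\gamma_K(x)\,m_{\rho_u^K(x)}+O(1)\Big)^2 .
\]
\end{theorem}

We now drop thickness as well. Let $I(\sigma)=\ip{\sigma}{G\sigma}$ be the energy of a signed measure $\sigma$, and put
\begin{equation}\label{e:D}
\cD_K(u)=\min_\nu\Big\{uI(\nu-\gamma_K)+\sum_x\nu(x)\log\big(N^2(u\nu(x)\wedge1)\big)\Big\},
\end{equation}
where $\nu$ ranges over probability measures on $V_N$. This deterministic quantity measures how hard it is to spread the harmonic measure into the wall.

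\begin{theorem}\label{t:all}
{\rm(a)} For every $V$ and all $u\ge u_0(V,W)$,
\[
-\log\bbP(\Omega_{V_N}(u))=\Capa(V_N)\big(u-\theta\,\cD_{V_N}(u)\big)^2,\qquad\theta\in[c,C].
\]
{\rm(b)} For every connected $V$ and all $1\le u\le N^{1-\varepsilon}$, we have $\cD_{\oV}(u)\ge2\log u-C$ and
\[
-\log\bbP(\Omega_{V_N}(u))=\Capa(\oV)\Big(u-2\sqrt g\log u-\theta\big(\cD_{\oV}(u)-2\log u\big)_++O(1)\Big)^2
\]
with $\theta\in[c,C]$. Here the constants also depend on $\varepsilon$.
\end{theorem}

Thus \eqref{e:FLW} holds exactly when $\cD_{V_N}(u)\asymp\log u$. For connected $V$, the bracket in (b) is never more than $u-2\sqrt g\log u+O(1)$, and it attains this value exactly when $\cD_{\oV}(u)=2\log u+O(1)$. Some hypothesis on $V$ is needed even for \eqref{e:FLW}.

\begin{proposition}\label{p:cusp}
Let $W=(-2,2)^2$ and let $V$ be the Jordan domain $\{0<x_1<1,\ |x_2|<\exp(-e^{1/x_1})\}$. Then
\[
-\log\bbP(\Omega^+_{V_N})\le\Capa(V_N)\big(m_N^2-c(\log N/\log\log N)^2\big).
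\]
\end{proposition}

\subsection{Top-level proof}

Fix a power of two $R\asymp N$ such that $V_N$ contains a square of side $4R$ and $B(x,10R)\subset W_N$ for all $x\in\oV$. A \emph{scale function} is a $1$-Lipschitz map $\rho:\bbZ^2\to[1,R]$ which equals $R$ off $W_N$. We write $m_\rho$ for the function $x\mapsto m_{\rho(x)}$. For a measure $\mu\ge0$ of total mass $|\mu|$, put
\[
n(\rho)=\sum_{x\in W_N}\rho(x)^{-2},\qquad H_\rho(\mu)=\sum_x\mu(x)\log^+\big(\rho(x)^2(\mu(x)\wedge1)\big).
\]
All the probability in the paper is contained in the next theorem, in which the wall is an arbitrary set.

\begin{theorem}\label{t:var}
Let $A\subset\oV$ be non-empty, $t\in\mathbb R$, and $\rho$ a scale function. Put $J(\mu)=\ip{\mu}{t+m_\rho}-\frac12I(\mu)$. Then, with suprema over measures $\mu\ge0$ on $A$,
\begin{align}
\log\bbP(\min_Ah\ge t)&\le-\sup_\mu\big\{J(\mu)-CH_\rho(\mu)-C|\mu|\big\}+Cn(\rho),\label{e:up}\\
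\log\bbP(\min_Ah\ge t)&\ge-\sup_\mu\big\{J(\mu)-\tfrac16H_\rho(\mu)+C|\mu|\big\}-Cn(\rho).\label{e:low}
\end{align}
\end{theorem}

Let $\cE$ be the Dirichlet form of $L$, and note that
\begin{equation}\label{e:slope}
\tfrac12\log(r'/r)\le m_{r'}-m_r\le2\log(r'/r),\qquad1\le r\le r'.
\end{equation}
Hence $f=m_\rho-m_R$ and $f=\log(\rho/R)$ vanish off $W_N$ and satisfy $\cE(f)\le Cn(\rho)$. By Cauchy--Schwarz, for these $f$ and any signed measure $\sigma$,
\begin{equation}\label{e:CS}
|\ip\sigma f|\le\sqrt{I(\sigma)\cE(f)}\le C\sqrt{I(\sigma)\,n(\rho)}.
\end{equation}

\begin{proposition}\label{p:shift}
Let $A\subset K$ both belong to $\{V_N,\oV\}$, let $u\ge1$, and let $\rho$ be a scale function with $n(\rho)\le\Lambda u$. Define $s\ge0$ by $-\log\bbP(\Omega_A(u))=\Capa(K)s^2$, and let
\[
\cT_\rho=\min_\nu\big\{uI(\nu-\gamma_K)+u^{-1}H_\rho(u\nu)\big\}\ge0,
\]
the minimum being over probability measures on $A$. Then, with constants depending also on $\Lambda$,
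\[
c\,\cT_\rho-C\le u-m_N+\ip{\gamma_K}{m_\rho}-s\le C\,\cT_\rho+C .
\]
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_K$, $k=2\Capa(K)$ and $u'=u-m_N+\ip\gamma{m_\rho}$. By \eqref{e:CS}, $|u'-u|\le C\sqrt u$. Taking $\nu$ uniform on a square of side $R$ in $V_N$ gives $\cT_\rho\le Cu$. As $s$ is monotone in $u$, it suffices to treat large $u$, for which $u/2\le u'\le2u$.

Let $t=u-m_N$ and $\mu=\lambda\nu$ with $|\nu|=1$. Since $G\gamma=1/k$ on $K$, we have $I(\nu)=1/k+I(\nu-\gamma)$, so
\[
J(\mu)=\lambda u'-\frac{\lambda^2}{2k}-\frac{\lambda^2}2I(\nu-\gamma)+\lambda\ip{\nu-\gamma}{m_\rho}.
\]
By \eqref{e:CS}, the last term is at most $\frac14\lambda^2I(\nu-\gamma)+Cu$ in absolute value. If $\lambda\asymp u$, then $H_\rho(\lambda\nu)=(\lambda/u)H_\rho(u\nu)+O(u)$.

Use \eqref{e:up} with $\lambda=ku'$ and the optimal $\nu$. This gives $s^2\ge u'^2-Cu(\cT_\rho+1)$, which implies the second inequality.

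The expression in braces in \eqref{e:low} is at most $\frac k2u'^2-cu\cT_\rho+Cu$ if $ku/16\le\lambda\le8ku$. For all other $\lambda$ it is at most $\frac k8u'^2+Cu$. Since $\cT_\rho\le Cu$, we get $s^2\le u'^2-cu\cT_\rho+Cu$, which implies the first inequality.
\end{proof}

The rest is potential theory. In the next two propositions, $\rho=\rho_u^K\wedge R$. This is a scale function, and $\rho\asymp\rho^K_u$ on $K$.

\begin{proposition}\label{p:pot}
Let $K\in\{V_N,\oV\}$ and $u\ge1$.
\begin{enumerate}
\item[(i)] If $V$ is thick or $K$ is connected, then $n(\rho)\le Cu$.
\item[(ii)] If $V$ is thick and $A=K$, then $\cT_\rho\le C$.
\item[(iii)] If $V$ is thick, then $|\ip{\gamma_{V_N}-\gamma_{\oV}}{m_{\rho'}}|\le C$ for every scale function $\rho'$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:mak}
Let $V$ be connected and $K=\oV$. For all $u\ge1$,
\[
\ip{\gamma_K}{m_\rho}=m_{N/u}+O(\mathsf e_N(u)),\qquad\ip{\gamma_K}{\log\rho}=\log^+(N/u)+O(\mathsf e_N(u)).
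\]
If $\partial V$ is a rectifiable Jordan curve, both errors are $O(1)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:thick} and \ref{t:main}]
Theorem \ref{t:thick} follows from Proposition \ref{p:shift} and Proposition \ref{p:pot}(i),(ii).

Let $\gamma,\rho$ correspond to $K=V_N$, and $\bar\gamma,\bar\rho$ to $K=\oV$. Apply Proposition \ref{p:shift} with $A=K=V_N$ to both $\rho$ and $\bar\rho$. As $\cT_\rho\le C$ and $\cT_{\bar\rho}\ge0$, we get $\ip\gamma{m_\rho}\le\ip\gamma{m_{\bar\rho}}+C$. The same argument with $A=K=\oV$ gives $\ip{\bar\gamma}{m_{\bar\rho}}\le\ip{\bar\gamma}{m_\rho}+C$. By Proposition \ref{p:pot}(iii), $\ip\gamma{m_\rho}=\ip{\bar\gamma}{m_{\bar\rho}}+O(1)$. Theorem \ref{t:main} now follows from Theorem \ref{t:thick} and Proposition \ref{p:mak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
For any function $r\ge1$, the inequality $\log y\le y$ bounds the negative part of the entropy:
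\begin{equation}\label{e:neg}
\sum_x\nu(x)\log^-\big(r(x)^2(u\nu(x)\wedge1)\big)\le u^{-1}\sum_{x\in W_N}r(x)^{-2}.
\end{equation}

(a) Take $A=K=V_N$ and $\rho\equiv R$. By \eqref{e:neg}, $\cT_\rho=\cD_{V_N}(u)+O(1)$. By \eqref{e:neg} with $r\equiv1\vee(N/\sqrt u)$, we have $\cD_{V_N}(u)\ge\log(u\wedge N^2)-C$. So the additive constants in Proposition \ref{p:shift} are absorbed when $u$ and $N$ are large.

(b) Take $A=V_N$, $K=\oV$ and $\rho=\rho^K_u\wedge R$. By \eqref{e:neg} with $r=\rho$, the functional in \eqref{e:D} equals
\[
uI(\nu-\gamma_K)+u^{-1}H_\rho(u\nu)+2\ip\nu{\log(N/\rho)}+O(1).
\]
By Proposition \ref{p:mak} and \eqref{e:CS}, the third term differs from $2\log u$ by at most $\frac12uI(\nu-\gamma_K)+C$. Therefore
\[
\tfrac12\cT_\rho-C\le\cD_{\oV}(u)-2\log u\le2\cT_\rho+C.
\]
Also $m_N-\ip{\gamma_K}{m_\rho}=2\sqrt g\log u+O(1)$ by Proposition \ref{p:mak}. Now apply Proposition \ref{p:shift}.
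\end{proof}

\subsection{Discussion}

The leading order of $\log\bbP(\Omega^+_{V_N})$ is due to Bolthausen, Deuschel and Giacomin \cite{BDG}. For the free field on a binary tree, a formula of the shape in Theorem \ref{t:main} is proved in \cite{FHL}. In the plane, the closest works are \cite{FLW} and \cite{FLM}. Both project the field onto $\psi_{V_N}$ and estimate the doubly exponential tail of what remains, using the smoothness of $\partial V$. The role of a boundary layer of width $N/u$ for smooth walls is already present in \cite{FLM}, which also studies the height of the conditioned field. We do not consider the height here.

Heuristically, the wall pushes on the field with a force of about $u\,e_{V_N}$. The field gives way on every box which carries more than a unit of force, and fluctuates freely on smaller boxes. Near $x$ it therefore needs a clearance of $m_{\rho_u(x)}$ rather than $m_N$. For a smooth wall $\rho_u\asymp N/u$. For a fractal wall $\rho_u$ varies over many orders of magnitude, but its geometric mean is still of order $N/u$ if the wall is connected. This is a quantitative form of Makarov's theorem that harmonic measure has dimension one \cite{Mak}. We prove it using the harmonicity of the logarithm of the gradient of the Green function, an idea from \cite{Mak,Car,JW}. A lattice version of Makarov's theorem was first obtained by Lawler \cite{Law}.

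We do not identify the $O(1)$ term in the bracket. For thin walls, Theorem \ref{t:all} gives the correction only up to a bounded factor. We expect that the error $\sqrt{\log N}$ at $u\asymp N$ in Theorem \ref{t:main} really occurs for the snowflake, but we do not prove this.

\subsection*{Organization of the paper}
Section \ref{s:pre} collects notation and standard estimates. The two bounds of Theorem \ref{t:var} are proved in Sections \ref{s:up} and \ref{s:low}. Section \ref{s:mak} proves Proposition \ref{p:mak}, and Section \ref{s:aux} contains the remaining proofs.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}

For finite $D\subset\bbZ^2$, we write $h^D$ for the DGFF on $D$ and $G_D$ for its covariance. If $D'\subset D$, the Gibbs--Markov property writes $h^D$ as the sum of $h^{D'}$ and an independent \emph{binding field}, harmonic in $D'$. Simple random walk is denoted by $(S_n)$, with law $\mathsf P^x$ and expectation $\mathsf E^x$.

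A square $Q$ of side $\ell=\ell_Q$ has $\ell^2$ points. We let $\widehat Q$ be the concentric square of side $3\ell$, and $Q^-$ the set of points of $Q$ with no neighbor outside $Q$.

Given $A\subset\oV$ and a scale function $\rho$, start from the dyadic squares of side $R$ which meet $A$. Repeatedly split into four any square $Q$ with $\ell_Q>\min_Q\rho$. The squares which appear form a forest $\cF_\rho$, whose leaves are disjoint and cover $A$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{e:leaf}
\ell_Q\le\rho\le4\ell_Q\ \text{ on each leaf }Q,\qquad\text{and hence}\qquad|\cF_\rho|\le Cn(\rho).
\end{equation}

\subsection{Auxiliary lemmas}

We use the following known facts, in which $Q$ is a square of side $\ell$.

\begin{enumerate}
\item[(F1)] For $x,y\in Q$, $G_Q(x,y)\le g\log(\ell/(1\vee|x-y|))+C$. For integers $r\ge1$, $G_{B(x,2r)}\ge c$ on $B(x,r)\times B(x,r)$, and non-negative harmonic functions in $B(x,2r)$ satisfy Harnack's inequality on $B(x,r)$ \cite[Chapters 4, 6]{LL}.
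\item[(F2)] If $\widehat Q\subset D$ and $\varphi$ is the binding field from $D$ to $\widehat Q$, then $\var\varphi(x)\le g\log(\diam D/\ell)+C$ for $x\in Q$. Also $\var(\varphi(x)-\varphi(y))\le C$ for $x,y\in Q$, and $\bbE\max_{x,y\in Q}|\varphi(x)-\varphi(y)|\le C$ \cite[Lemmas 2.3--2.5]{FLW}.
\item[(F3)] $\bbP(\max_Qh^{\widehat Q}\ge m_\ell-C)\ge\frac14$. This follows from tightness of $\max h^Q-m_\ell$ \cite{BZ}, as the binding field at the maximizer is non-negative with probability at least $\frac12$.
\item[(F4)] For $S\subset Q$ and $y\in\mathbb R$ \cite[Lemma 3.8]{BDZ},
\[
\bbP\big(\max_Sh^{\widehat Q}\ge m_\ell+y\big)\le C(|S|/\ell^2)^{1/2}(1+y_+)e^{-\sqrt{2\pi}\,y}.
\]
\item[(F5)] Let $Y$ be a centered Gaussian vector and $\mathcal C,\mathcal C'$ closed symmetric convex sets. Then $\bbP(Y\in\mathcal C+y)\le\bbP(Y\in\mathcal C)$ for all $y$ \cite{And}, and $\bbP(Y\in\mathcal C\cap\mathcal C')\ge\bbP(Y\in\mathcal C)\bbP(Y\in\mathcal C')$ \cite{Roy}.
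\end{enumerate}

The next lemma is a lattice form of standard estimates on harmonic measure. Its proof is in Section \ref{s:aux}.

\begin{lemma}\label{l:hol}
Let $K\in\{V_N,\oV\}$, and assume that $V$ is thick or $K$ is connected. Put $v=1-\psi_K$. There is $\alpha\in(0,\frac12]$ such that for all $x\in K$ and $1\le r\le r'\le R$:
\begin{enumerate}
\item[(i)] $\max_{B(x,r)}v\le C\gamma_K(B(x,2r))$;
\item[(ii)] $\gamma_K(B(x,r))\le C(r/r')^\alpha\gamma_K(B(x,r'))$;
\item[(iii)] a walk started in $B(x,r)$ leaves $B(x,r')$ before hitting $K$ with probability at most $C(r/r')^\alpha$.
\end{enumerate}
\end{lemma}

\section{Proof of the upper bound in Theorem \ref{t:var}}\label{s:up}

We tilt the field by $\mu$ and cut the wall into squares of small $\mu$-mass. On each square we need an estimate which is uniform in the barrier, because the barrier will contain the binding field. In the two lemmas below, $Q$ is a square of side $\ell$ and $\eta=h^{Q^-}$. The first adapts the independent sub-box argument of \cite{Ding} to an arbitrary subset.

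\begin{lemma}\label{l:subset}
For non-empty $S\subset Q$ and $y\ge\log(\ell^2/|S|)$,
\[
\bbP\big(\max_S\eta\le m_\ell-10y\big)\le Ce^{-y}.
\]
\end{lemma}

\begin{proof}
We may assume that $y$ is large. Let $r=\lfloor\ell e^{-2y}\rfloor$. If $r=0$, then $m_\ell\le4y$ and $\var\eta(x)\le2y$, so any single point of $S$ gives the claim.

Let $r\ge1$, and let $S'$ consist of the points of $S$ at distance more than $4r$ from $Q^c$. Then $|S\setminus S'|\le16r\ell\le|S|/2$. Fix a square $B$ of side $r$. Let $p_z$ be the probability that $h^{\widehat B+z}\ge m_r-C$ somewhere in $S'\cap(B+z)$, with $C$ as in (F3). For each position $X$ of the maximizer of $h^{\widehat B}$ in $B$, exactly $|S'|$ translates $X+z$ lie in $S'$. Hence $\sum_zp_z\ge|S'|/4$. Some coset $Z$ of $(4r\bbZ)^2$ therefore satisfies
\[
\sum_{z\in Z}p_z\ge\frac{|S|}{128r^2}\ge\frac{e^{3y}}{128}.
\]
The squares $\widehat B+z$ with $z\in Z$ and $p_z>0$ are disjoint, non-adjacent and contained in $Q^-$. So $\eta$ is the sum of independent fields $h^{\widehat B+z}$ and an independent binding field $\varphi$. Except with probability $\exp(-e^{3y}/128)$, there are $z$ and $x\in S'\cap(B+z)$ with
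\[
h^{\widehat B+z}(x)\ge m_r-C\ge m_\ell-5y.
\]
Choose such an $x$ as a function of the fields $h^{\widehat B+z}$. Given these fields, $\varphi(x)$ is centered Gaussian with variance at most $g\log(\ell/r)+C\le2y$. It exceeds $-2y$ except with probability $e^{-y}$.
\end{proof}

\begin{lemma}\label{l:box}
Let $\mu\ge0$ be a measure on $Q$ with $|\mu|\le\frac1{20}$, and put $H=\sum_x\mu(x)\log^+(\ell^2\mu(x))$. For every $b:Q\to\mathbb R$,
\[
\bbE\big[e^{-\ip\mu{\eta-b}};\ \eta\ge b\text{ on }\operatorname{supp}\mu\big]\le\exp(-|\mu|m_\ell+CH+C).
\]
\end{lemma}

\begin{proof}
Assume $\mu\ne0$. Since $pz\le p\log^+p+e^z$ for $p,z\ge0$, every function $z\ge0$ on $\operatorname{supp}\mu$ satisfies
\begin{equation}\label{e:young}
\ip\mu z\le H+\ell^{-2}\sum_xe^{z(x)}.
\end{equation}
With $z(y)=\log(\ell/(1\vee|x-y|))$ and (F1), this gives $G_Q\mu\le C(H+1)$. Hence $\var\ip\mu\eta\le C(H+1)$.

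List $\operatorname{supp}\mu$ as $x_1,x_2,\dots$ in decreasing order of $b$. Let
\[
\tau=\max_j\{b(x_j)-10\log(\ell^2/j)\},
\]
attained at $j_*$. By \eqref{e:young} with $z(x_j)=\frac12\log(\ell^2/j)$,
\[
\ip\mu b\le|\mu|\tau+20(H+2).
\]
On the event in the lemma, $\eta\ge\tau+10\log(\ell^2/j_*)$ on $\{x_1,\dots,x_{j_*}\}$. By Lemma \ref{l:subset} for $-\eta$, this event has probability at most $Ce^{-(\tau+m_\ell)_+/10}$. By Cauchy--Schwarz, the expectation is at most
\[
\exp\big(|\mu|\tau-\tfrac1{20}(\tau+m_\ell)_++CH+C\big).
\]
The first two terms sum to at most $-|\mu|m_\ell$, because $|\mu|\le\frac1{20}$.
\end{proof}

\begin{proof}[Proof of \eqref{e:up}]
Fix $\mu\ge0$ on $A$. Starting from the leaves of $\cF_\rho$, keep splitting every square with $\mu(Q)>\frac1{20}$ and $\ell_Q>1$. Let $\mathcal G$ be the family of squares which are split at this stage, and $\mathcal P$ the final partition.

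Suppose that $Q\in\mathcal G$ lies $j$ generations below a leaf of $\cF_\rho$. At least half of $\mu(Q)$ sits on points with $\mu(x)\ge1/(40\ell_Q^2)$. By \eqref{e:leaf}, these points satisfy $\rho(x)^2(\mu(x)\wedge1)\ge4^j/40$. Summing over $j$ and $Q$,
\[
\sum_{Q\in\mathcal G}\mu(Q)\le C(H_\rho(\mu)+|\mu|).
\]
Each split in $\mathcal G$ adds three squares, and lowers $m_{\ell_Q}$ by at most $2$ on a set of mass $\mu(Q)>\frac1{20}$. Therefore
\begin{equation}\label{e:count}
|\mathcal P|+\ip\mu{m_\rho}-\sum_{Q\in\mathcal P}\mu(Q)m_{\ell_Q}\le C(n(\rho)+H_\rho(\mu)+|\mu|).
\end{equation}

Put $b=t-G\mu$. The Cameron--Martin formula gives
\[
\bbP(\min_Ah\ge t)=e^{\frac12I(\mu)-t|\mu|}\,\bbE\big[e^{-\ip\mu{h-b}};\ h\ge b\text{ on }A\big].
\]
Condition on $h$ outside $\bigcup_{Q\in\mathcal P}Q^-$. The conditional expectation factorizes over $\mathcal P$, with $b$ replaced by $b$ minus the binding field. Apply Lemma \ref{l:box} to the squares with $\mu(Q)\le\frac1{20}$. Their entropies add up to at most $H_\rho(\mu)$, since $\ell_Q\le\rho$ and $\mu\le1$ there. The other squares are single sites, whose factors are at most $1=e^{-\mu(Q)m_1}$. The expectation is thus at most
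\[
\exp\Big(-\sum_{Q\in\mathcal P}\mu(Q)m_{\ell_Q}+CH_\rho(\mu)+C|\mathcal P|\Big),
\]
and \eqref{e:count} finishes the proof.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{t:var}}\label{s:low}

We confine the field to a symmetric tube and then translate the tube. The main point is that pinning the coarse field at every square of a forest costs only a constant per square. The counting argument for this is in the spirit of the link between covering numbers and small balls in \cite{KL}.

\begin{lemma}\label{l:tube}
There is $C_0$ such that for every $a:A\to[0,\infty)$, with $w=\rho^{-2}e^{6(m_\rho-a)}\mathbf 1_A$,
\[
\bbP(|h|\le a+C_0\text{ on }A)\ge\exp(-Cn(\rho)-C|w|).
\]
\end{lemma}

\begin{proof}
Call a dyadic square $Q$ of side $\ell$ \emph{bad} if $\sum_{x\in A\cap Q}e^{6(m_\ell-a(x))}>\ell^2$. A single site is never bad. Enlarge $\cF_\rho$ to a forest $\cF$ by splitting bad leaves until none is left. Suppose that a bad square $Q$ lies $j$ generations below a leaf of $\cF_\rho$. By \eqref{e:slope} and \eqref{e:leaf}, $e^{6m_\ell}\le8^{-j}e^{6m_\rho}$ and $\ell^{-2}\le16\cdot4^j\rho^{-2}$ on $Q$. So $w(Q)\ge2^j/16$, and there are at most $32|w|$ such squares in all. Hence $|\cF|\le C(n(\rho)+|w|)$.

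For $Q\in\cF$ write $h=\varphi_Q+h^{\widehat Q}$, and let $Y_Q$ be the value of $\varphi_Q$ at the lower left corner of $Q$. By (F2), $\var Y_Q\le C$ if $Q$ is a root. If $Q$ is a child of $Q'$, then $\varphi_Q-\varphi_{Q'}$ is the binding field from $\widehat{Q'}$ to $\widehat Q$, and (F2) gives $\var(Y_Q-Y_{Q'})\le C$.

An integer random variable with bounded second moment has bounded Shannon entropy. The vector $(\lfloor Y_Q\rfloor)_{Q\in\cF}$ is determined by its root values and its increments, so its entropy is at most $C|\cF|$. It therefore takes some value with probability at least $e^{-C|\cF|}$. By the first inequality in (F5),
\begin{equation}\label{e:pin}
\bbP\big(|Y_Q|\le\tfrac12\text{ for all }Q\in\cF\big)\ge e^{-C|\cF|}.
\end{equation}

Let $Q$ be a leaf of $\cF$ of side $\ell$, and let $S_j=\{x\in A\cap Q:j\le a(x)-m_\ell<j+1\}$ for $j\in\bbZ$. As $Q$ is not bad, $|S_j|\le\ell^2(1\wedge e^{6(j+1)})$. By (F4), for $y>0$,
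\[
\bbP\big(|h^{\widehat Q}|>a+y\text{ somewhere on }A\cap Q\big)\le C\sum_{j\in\bbZ}(1\wedge e^{3j})(1+|j|+y)e^{-\sqrt{2\pi}(j+y)}.
\]
Since $3>\sqrt{2\pi}$, this tends to $0$ as $y\to\infty$. Together with (F2), this shows that for large $C_0$ the event
\[
\{|h-Y_Q|\le a+C_0-\tfrac12\text{ on }A\cap Q\}
\]
has probability at least $\frac12$. These events and the one in \eqref{e:pin} are symmetric and convex in $h$. The second inequality in (F5) completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{e:low}]
Let $\mathcal C$ be the tube in Lemma \ref{l:tube}. Suppose that $f$ vanishes off $W_N$ and $f\ge t+a+C_0$ on $A$. By the Cameron--Martin formula, Jensen's inequality and the symmetry of $\mathcal C$,
\[
\bbP(\min_Ah\ge t)\ge\bbP(h-f\in\mathcal C)\ge e^{-\cE(f)/2}\,\bbP(h\in\mathcal C).
\]
Thus $-\log\bbP(\min_Ah\ge t)$ is at most $Cn(\rho)$ plus the infimum of $\frac12\cE(f)+C|w|$ over all such pairs $(f,a)$ with $a\ge0$. This is a feasible finite-dimensional convex program with affine constraints. By Lagrange duality, its value is
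\[
\sup_{\mu\ge0}\ \inf_{a\ge0}\Big\{\ip\mu{t+a+C_0}-\tfrac12I(\mu)+C|w|\Big\}.
\]
Given $\mu$, choose $a=m_\rho-\frac16\log^+(\rho^2(\mu\wedge1))$. Then $a\ge m_\rho-\frac13\log\rho\ge0$ by \eqref{e:slope}, and $w\le\rho^{-2}+\mu$. The expression in braces is at most $J(\mu)-\frac16H_\rho(\mu)+C|\mu|+Cn(\rho)$.
\end{proof}

\section{Proof of Proposition \ref{p:mak}}\label{s:mak}

Write $K=\oV$, $\gamma=\gamma_K$, $k=2\Capa(K)$, $v=1-\psi_K$ and $d(x)=\dist(x,K)$. By \eqref{e:CS} and Proposition \ref{p:pot}(i), the claim holds for bounded $u$, so we take $u$ large. We will move $\gamma$ to the level line $\{v=1/u\}$, where $\log\rho$ can be read off from an almost harmonic function.

\subsection{The continuum Green function}

Let $\Gamma\subset\mathbb C$ be the union of the edges with both ends in $K$. It is connected. Let $D$ be the unbounded component of its complement, and let $\phi$ map $D$ conformally onto the exterior of the unit disc, fixing $\infty$. Put $q=\log|\phi|$ on $D$ and $q=0$ elsewhere. Since $\phi'\ne0$, the function
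\[
\Phi=\log(N|\nabla q|)
\]
is harmonic in $D$. In any disc of radius $O(N)$ about the origin we have $q\le C$, and Koebe's theorem gives $|\nabla q|\asymp q/\dist(\cdot,\Gamma)$ on $D$; see \cite{GM}. By Harnack's inequality, $\Phi$ has bounded oscillation on the disc of radius $\frac12\dist(z,\Gamma)$ about $z$. Hence $|\nabla^j\Phi|\le C_j\dist(\cdot,\Gamma)^{-j}$ for $j\ge1$.

Let $\delta=\frac14\dist(V,W^c)$. Every component of $W^c$ is unbounded. So each point within $2\delta N$ of $NW^c$ is linked to $\{|z|\ge CN\}$ by a chain of boundedly many discs of radius $\asymp N$ lying at distance at least $cN$ from $\Gamma$. It follows that
\begin{equation}\label{e:outer}
v\ge c\quad\text{and}\quad q\ge c\qquad\text{within distance $2\delta N$ of }NW^c.
\end{equation}
In particular, the lattice set $U_0=\{v>0\}$ lies in $D$. An edge with both ends in $U_0$ is at distance at least $1$ from $\Gamma$. Taylor's formula now gives, for $x\in U_0\cap W_N$ and a neighbor $y\in U_0$,
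\begin{equation}\label{e:taylor}
\begin{gathered}
\Phi(x)=\log\frac{Nq(x)}{d(x)}+O(1),\qquad|\Phi(x)-\Phi(y)|\le\frac C{d(x)},\\
|Lq(x)|\le Cq(x)d(x)^{-4},\qquad|L\Phi(x)|\le Cd(x)^{-4}\ \text{ if }d(x)\ge2.
\end{gathered}
\end{equation}

If $r\le d(x)<2r\le R$, then $v(x)\le C\gamma(B(x,6r))$ by Lemma \ref{l:hol}(i). The sum of $v$ over all such $x$ is thus at most $Cr^2$. The same holds for $q$, by the classical continuum version of Lemma \ref{l:hol}(i), which has the same proof with $\gamma$ replaced by the harmonic measure of $\Gamma$ from $\infty$. For $2r>R$ these bounds are trivial. Summing over dyadic $r$,
\begin{equation}\label{e:sums}
\sum_{U_0\cap W_N}(v+q)d^{-4}\le C,\qquad\sum_{U_0\cap W_N}vd^{-2}\le C\log N.
\end{equation}

\subsection{Averages on a level line}

Let $U=\{v>1/u\}$, and let $\partial U$ be the set of its points with a neighbor outside $U$. By \eqref{e:outer}, $\partial U$ is far from $W_N^c$. The flux of $v$ defines a probability measure on $\partial U$:
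\[
\xi(x)=\frac1{4k}\sum_{y\sim x,\ y\notin U}(v(x)-v(y)).
\]
Note that $\sum_{\partial U}(v-1/u)\le4k$. Let $L_U$ and $\cE_U$ be defined as $L$ and $\cE$, using only edges with both ends in $U$. Then $L_Uv=-k\xi$ on $U\cap W_N$. For $f$ vanishing off $W_N$, this gives
\begin{equation}\label{e:green}
k\ip\xi f=-\cE_U(v,f)=-\sum_{U}(v-1/u)L_Uf .
\end{equation}

\begin{lemma}\label{l:Phi}
We have $|\ip\xi\Phi|\le C$, and $\ip\xi{|\Phi|\mathbf 1_{|\Phi|>T}}\le C(\log N)/T$ for $0<T\le\log N$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be smooth, compactly supported in $W$, and equal to $1$ at distance at least $\delta$ from $W^c$. Apply \eqref{e:green} to $f=\chi_0(\cdot/N)\,\Theta(\Phi)$. Here either $\Theta(s)=s$, or $\Theta(s)=\int_0^{|s|}(y\wedge\log N)\,dy$. Where the cutoff varies, $\Phi$ is bounded by \eqref{e:outer}. So \eqref{e:taylor} gives
\[
|L_Uf|\le C\|\Theta'\|_\infty(d^{-4}+\mathbf 1_{\partial U})+C\|\Theta''\|_\infty d^{-2}+CN^{-2}
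\]
on $U\cap W_N$, and $L_Uf$ vanishes off $W_N$. By \eqref{e:sums}, $|\ip\xi{\Theta(\Phi)}|$ is at most $C$ in the first case and $C\log N$ in the second. In the second case, $\Theta(s)\ge\frac12|s|T$ for $|s|>T$.
\end{proof}

\begin{lemma}\label{l:vq}
We have $\ip\xi{|\log(v/q)|}\le C$.
\end{lemma}

\begin{proof}
Let $G_0$ be the Green function of $U_0\cap W_N$. We first show that $G_0(\xi/v)\le C$. Put $w=v\wedge(1/u)$. Consider an edge from $x\in U$ to $y\notin U$. It contributes $\frac14(1/u-v(y))$ to $Lw(x)$. If $y\in U_0$, it also contributes $\frac14(v(x)-1/u)$ to $Lw(y)$. These terms make up all of $Lw$ on $U_0\cap W_N$.

The same edge contributes $(v(x)-v(y))/(4v(x))$ to $k\xi(x)/v(x)$. If $y\in K$, this equals $u$ times the first contribution. If $y\in U_0$, it is at most $u$ times the sum of the two, and $G_0(\cdot,x)\le4G_0(\cdot,y)$. Hence
\[
kG_0(\xi/v)\le4uG_0Lw\le4uw\le4.
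\]

Now suppose that $f$ vanishes on $K$, is bounded on the outer boundary of $W_N$, and satisfies $Lf\le C(v+q)d^{-4}$ on $U_0\cap W_N$. Then $f\le Cv+CG_0((v+q)d^{-4})$. By the symmetry of $G_0$ and \eqref{e:sums}, $\ip\xi{f/v}\le C$.

This applies to $f=q$ by \eqref{e:taylor}. It also applies to $f=v\log^+(v/q)$, taken to be $0$ on $K$. Indeed, $(a,b)\mapsto a\log^+(a/b)$ is convex and non-increasing in $b$. The average of $v$ over the neighbors of $x$ is $v(x)$, and that of $q$ is at most $q(x)(1+Cd(x)^{-4})$. Jensen's inequality gives $Lf\le Cvd^{-4}$. Finally, $|\log(v/q)|\le q/v+\log^+(v/q)$.
\end{proof}

\subsection{Conclusion}

We first replace $\gamma$ by $\xi$. Let $f$ be $m_\rho-m_R$ or $\log(\rho/R)$, and let $w=v\wedge(1/u)$. Since $k\ip\gamma f=-\cE(v,f)$, equation \eqref{e:green} gives
\[
k\ip{\xi-\gamma}f=\cE(w,f)+\frac14\sum_{x\in U,\ y\notin U,\ x\sim y}(v(x)-1/u)(f(x)-f(y)).
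\]
The sum is bounded because $f$ has bounded increments. Moreover $\cE(w)\le\cE(w,v)=k/u$ and $\cE(f)\le Cu$. Thus $\ip{\xi-\gamma}f=O(1)$.

Next let $x\in\partial U$. Clearly $\rho(x)\ge d(x)\wedge R$. Since $v(x)>1/u$, Lemma \ref{l:hol}(i),(ii) at a point of $K$ nearest to $x$ give $\rho(x)\le Cd(x)$. If $d(x)\ge2$, then $v$ is harmonic at a neighbor of $x$ outside $U$, so $1<uv(x)\le4$. Whether $d(x)=1$ or $d(x)\ge2$, we obtain
\[
\log\rho(x)=\log^+\frac{d(x)}{uv(x)}+O(1).
\]
Put $\beta=\log(N/u)$. By \eqref{e:taylor} and Lemma \ref{l:vq},
\begin{equation}\label{e:rep}
\ip\gamma{F(\log\rho)}=\ip\xi{F(\beta-\Phi)}+O(1)\qquad\text{for }F(s)=s_+\text{ and }F(s)=m_{e^s}.
\end{equation}

Both functions $F$ are Lipschitz, and $\ip\xi{|\Phi|}\le C\sqrt{\log N}$ by Lemma \ref{l:Phi}. So \eqref{e:rep} equals $F(\beta)+O(\sqrt{\log N})$. For $|\beta|\ge\sqrt{\log N}$ we use instead
\[
|F(\beta-\Phi)-F(\beta)+F'(\beta)\Phi|\le C|\Phi|/|\beta|+C|\Phi|\mathbf 1_{|\Phi|>|\beta|/2}.
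\]
By Lemma \ref{l:Phi}, \eqref{e:rep} then equals $F(\beta)+O(1+\log N/|\beta|)$. This proves the first assertion.

Suppose finally that $\partial V$ is a rectifiable Jordan curve, and let $r_*=1\vee(N/u)$. By \eqref{e:rep}, Lemma \ref{l:Phi} and $\rho\ge1$, we have $\ip\gamma{\log(\rho/r_*)}\ge-C$. Every $y\in\operatorname{supp}\gamma$ is within distance $2$ of $N\partial V$. If $\rho(y)\ge16$, this curve therefore has length at least $c\rho(y)$ within distance $\rho(y)/4$ of $y$. For a fixed point $z$ of the curve, the set of such $y$ with $|y-z|\le\rho(y)/4$ has $\gamma$-mass at most $1/u$. Indeed, it lies in $B(y_0,\rho(y_0)/2)$, where $y_0$ is its element with the largest $\rho$. Integrating over $z$ gives $\ip\gamma\rho\le16+CN/u\le Cr_*$. The two bounds together yield $\ip\gamma{|\log(\rho/r_*)|}\le C$, and the second assertion follows from \eqref{e:slope}. \qed

\section{Proofs of auxiliary results}\label{s:aux}

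Here $\gamma=\gamma_K$ and $e=e_K$. If $V$ is thick, then each point of $\oV$ is within bounded distance of $V_N$, and for both choices of $K$,
\begin{equation}\label{e:dens}
|K\cap B(x,r)|\ge cr^2,\qquad x\in K,\ 0\le r\le R.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:hol}]
We may take integer radii. Let $B=B(x,2r)$, and let $\sigma$ be the equilibrium measure of $K\cap B(x,r)$ relative to $B$. Its mass is the reciprocal of the least $G_B$-energy of a probability measure on that set. If $V$ is thick, the uniform measure has bounded energy by (F1) and \eqref{e:dens}. If $K$ is connected, so does the uniform measure on points $x_1,\dots,x_r\in K$ with $|x_j-x|=j$. Thus $|\sigma|\ge c$, and $G_B\sigma\ge c$ on $B(x,r)$. This says that a walk started in $B(x,r)$ hits $K$ before leaving $B$ with probability at least $c$. Iterating gives (iii).

In $B$ write $v=v'-G_Be$, with $v'\ge0$ harmonic. On $K\cap B$ we have $G_Be=v'$. By Harnack's inequality,
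\[
\max_{B(x,r)}v\le\max_{B(x,r)}v'\le C\ip\sigma{v'}=C\ip{G_B\sigma}e\le Ce(B),
\]
which is (i). Conversely, $c\,e(B(x,r))\le G_Be(x)=v'(x)\le\max_{B(x,2r+1)}v$. For $r'\ge16r$, (iii) and (i) now give
\[
\gamma(B(x,r))\le C(r/r')^\alpha\max_{B(x,r'/2)}v\le C(r/r')^\alpha\gamma(B(x,r')).
\]
For $r'<16r$, (ii) is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pot}]
(i) Let $E_r=\{x:\gamma(B(x,r))\ge1/u\}$. Then $n(\rho)\le C+C\sum_rr^{-2}|E_r|$, where $r\le R$ runs over powers of two. Write
\[
|E_r|=\sum_y\gamma(y)\sum_{x\in E_r\cap B(y,r)}\frac1{\gamma(B(x,r))}.
\]
The inner sum is empty unless $\rho(y)\le2r$. If $x\in E_r$ and $|x-y|=r-j$, then $B(x,r)\supset B(y,j)$. Lemma \ref{l:hol}(ii) gives
\[
\gamma(B(x,r))\ge\frac cu\big(1\vee(j/\rho(y))^\alpha\big).
\]
There are at most $8r$ such $x$ for each $j\in\{0,\dots,r\}$. So the inner sum is at most $Cur^2(\rho(y)/r)^\alpha$. Summing over $r\ge\rho(y)/2$ and then over $y$ proves (i).

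(ii) Let $B_y=B(y,\rho(y)/4)$. Sample $Y$ from $\gamma$, then $X$ uniformly from $K\cap B_Y$, and let $\nu$ be the law of $X$. If $x\in B_y$, then $\rho(x)\asymp\rho(y)$ and $|x-y|\le\rho(x)/3$. By \eqref{e:dens}, whenever $\rho(x)\ge2$,
\[
\nu(x)\le C\rho(x)^{-2}\gamma(B(x,\rho(x)/3))\le\frac C{u\rho(x)^2}.
\]
Points with $\rho(x)=1$ do not contribute to $H_\rho$. Hence $H_\rho(u\nu)\le Cu$.

To bound the energy, join $Y$ to $X$ by a lattice path in $B_Y$ which stays within distance $1$ of the straight segment. The path is trivial if $\rho(Y)<4$. Given $Y=y$, it visits $z$ with probability at most $C/(1+|z-y|)$, by \eqref{e:dens}. Summing the increments of $f$ along the path and using Cauchy--Schwarz, we get $\ip{\nu-\gamma}f^2\le C\cE(f)\sum_z\zeta(z)^2$, where
\[
\zeta(z)=\sum_{y:\ \rho(y)\ge4,\ z\in B_y}\frac{\gamma(y)}{1+|z-y|}.
\]
If $B_y$ meets $B_{y'}$, then $|y-y'|\le\frac23\rho(y)$. Expanding the square,
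\[
\sum_z\zeta(z)^2\le C\sum_{y:\,\rho(y)\ge4}\gamma(y)\sum_{y'\in B(y,\frac23\rho(y))}\gamma(y')\Big(1+\log\frac{\rho(y)}{1\vee|y-y'|}\Big).
\]
The ball in the inner sum has mass less than $1/u$. Splitting it into dyadic annuli and using Lemma \ref{l:hol}(ii) bounds the inner sum by $C/u$. Taking $f=G(\nu-\gamma)$ gives $I(\nu-\gamma)\le C/u$, which proves (ii).

(iii) Let $e$ and $\bar e$ be the equilibrium measures of $V_N$ and $\oV$, and let $\tau$ be the hitting time of $V_N\cup W_N^c$. For $f$ vanishing off $W_N$, put $\tilde f(x)=\mathsf E^xf(S_\tau)$. Inside $W_N$, the function $L\tilde f$ is supported on $V_N$, where both $\psi_{V_N}$ and $\psi_{\oV}$ equal $1$. Hence $\ip{\bar e}{\tilde f}=\ip e{\tilde f}=\ip ef$. By Lemma \ref{l:hol}(iii) for $V_N$,
\[
\mathsf P^x(|S_\tau-x|>r)\le Cr^{-\alpha},\qquad x\in\oV,\ 1\le r\le R.
\]
Taking $f=\mathbf 1_{W_N}$ gives $0\le|\bar e|-|e|\le CN^{-\alpha}$. For $f=m_{\rho'}-m_R$ we have $|f(S_\tau)-f(x)|\le2\log(1+|S_\tau-x|)$ and $|S_\tau-x|\le CN$, so $|\ip{e-\bar e}f|\le C$. Since $|f|\le2\log N$, the same bound holds after normalizing the two measures.
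\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cusp}]
The set $K=V_N$ is connected, lies in $\{x_1\ge1\}$ and contains $o=(1,0)$. Let $a=1/\log\log N$ and $r=\lfloor aN/8\rfloor$. The set $S=K\cap B(o,4r)$ lies on the horizontal axis, so $|S|\le N$. By the gambler's ruin estimate, $1-\psi_K\ge ca$ at the point $(1-r,0)$. Lemma \ref{l:hol}(i) gives $\gamma(B(o,2r))\ge ca$.

Let $\nu$ be a probability measure on $K$. Test $\nu-\gamma$ against a cutoff of bounded Dirichlet energy which equals $1$ on $B(o,2r)$ and vanishes off $B(o,4r)$. This gives $\nu(S)\ge ca-C\sqrt{I(\nu-\gamma)}$. By Jensen's inequality on $S$ and on $K\setminus S$, the sum in \eqref{e:D} is at least
\[
\sum_x\nu(x)\log(N^2\nu(x))\ge\nu(S)\log N-C.
\]
So either $I(\nu-\gamma)\ge ca^2$ or $\nu(S)\ge ca$. Since $m_N\asymp\log N$, we get $\cD_{V_N}(m_N)\ge ca^2\log N$. Theorem \ref{t:all}(a) gives the claim.
\end{proof}

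\end{document}
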